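# Chaos by noise for traveling spots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traveling pulses on the line synchronize under a common weak noise. We prove that the opposite holds in every dimension $d\ge2$. Consider a linearly stable traveling spot of a Euclidean-invariant system, forced by homogeneous isotropic noise of amplitude $\sigma$. Generic perturbations grow at the rate $(\Lambda+o(1))\sigma^{2/3}$, up to times $\exp(o(\sigma^{-2}))$. The constant $\Lambda$ is positive whenever the noise turns the spot to leading order, and it is explicit in the plane. Two spots which share the noise separate at a sharp time and then move as independent active Brownian particles. For radial spots at rest, the exponent is instead an explicit nonnegative multiple of $(d-4)\sigma^2$. The proof rests on a phase reduction for pairs of solutions, with an error proportional to their separation.

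## 1. Introduction

We consider SPDEs which support localized traveling patterns in several space dimensions, such as reaction–diffusion systems
$$\partial_tu=\mathsf D\Delta u+f(u)+\sigma g(u)\circ\partial_tW,\qquad x\in\mathbb R^d,\quad d\ge2. \tag{1.1}$$
The analogue of a traveling pulse is here a *traveling spot*. For $\sigma=0$, spots have been studied in FitzHugh–Nagumo systems with global feedback or a second inhibitor [KM, SOBP, EMN, vHS].

Kuehn and van Winden [KvW] proved that pulses on the line, driven by the same spatially periodic noise, synchronize on the time scale $\sigma^{-2}\ll t\ll\exp(\sigma^{-2})$. They left open whether higher-dimensional patterns synchronize or become chaotic [KvW, §5.2]. We answer this question for spots. Traveling spots are chaotic in every dimension $d\ge 2$, however stable the profile is. The instability acts on the time scale $\sigma^{-2/3}$, long before the mechanism of [KvW] could take effect.

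### 1.1. Main results

We study the Itô equation
$$du=[Au+f(u)+\sigma^2h(u)]\,dt+\sigma g(u)\,dW \tag{1.2}$$
in a Sobolev space $\mathcal X$. The term $h$ accommodates a Stratonovich correction. Our assumptions are stated in Section 2:

1. The equation is smooth and invariant under Euclidean motions.
2. For $\sigma=0$ it has an axisymmetric spot $u^*(x-cte_1)$ with $c>0$. The linearization decays exponentially on a complement $\mathcal X^s$ of the $2d-1$ symmetry modes.
3. The noise is homogeneous and isotropic with spectral density $\hat q$. The response $\Theta(k)$ of the spot's direction to the Fourier mode $k$ satisfies $D:=\frac1{d-1}\int|\Theta|^2\hat q\,dk>0$.

Let $v_\sigma$ solve the linearization of (1.2) along the solution starting at $u^*$, with $v_\sigma(0)=v_0$.

**Theorem 1 (Chaos).** *Under Assumptions 1–3 there is $\Lambda>0$ with the following property. For every $v_0\in\mathcal X\setminus\mathcal X^s$ and $\varepsilon>0$ there are $C,a,\sigma_0>0$ such that, for all $\sigma\le\sigma_0$ and $t\ge0$,*
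$$\mathbb P\Big[\big|\log\|v_\sigma(t)\|-\Lambda\sigma^{2/3}t\big|>\varepsilon\sigma^{2/3}t+\log\sigma^{-1}\Big]\le Ce^{-a\sigma^{2/3}t}+Cte^{-a/\sigma^2}.$$
*The constant $\Lambda$ is the top Lyapunov exponent of the linear SDE (4.2). For $d=2$,*
$$\Lambda=\frac{\Gamma(1/2)}{\Gamma(1/6)}\Big(\frac{3c^2}4\int k_2^2\,|\Theta(k)|^2\hat q(k)\,dk\Big)^{1/3}. \tag{1.3}$$

The next two theorems describe the nonlinear behavior. For $m=(y,n)\in\mathcal M:=\mathbb R^d\times S^{d-1}$, let $U(m)$ be the spot at position $y$ with direction $n$. Let $u^m_\sigma$ solve (1.2) with $u^m_\sigma(0)=U(m)$. All solutions are driven by the same noise. Their positions and directions at later times are defined in Section 3.1.

**Theorem 2 (Separation time).** *Let Assumptions 1–3 hold, and let $m_\sigma=(y_\sigma,n_\sigma)$ and $\tilde m_\sigma=(\tilde y_\sigma,\tilde n_\sigma)$ be distinct. Put*
$$\rho_\sigma=\big(|\tilde y_\sigma-y_\sigma|^2+\sigma^{-4/3}|\tilde n_\sigma-n_\sigma|^2\big)^{1/2},\qquad T_\sigma=\Lambda^{-1}\sigma^{-2/3}\log_+(1/\rho_\sigma).$$
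*Suppose that $\sigma^{2/3}t_\sigma\to\infty$ and $\sigma^2\log t_\sigma\to0$ as $\sigma\to0$. Then*
$$\|u_\sigma^{\tilde m_\sigma}(t_\sigma)-u_\sigma^{m_\sigma}(t_\sigma)\|\xrightarrow{\ \mathbb P\ }\begin{cases}0&\text{if }\liminf T_\sigma/t_\sigma>1,\\ \sqrt2\,\|u^*\|&\text{if }\limsup T_\sigma/t_\sigma<1.\end{cases}$$
*In the second case, the distance between the two spots tends to infinity in probability.*

For fixed $m\ne\tilde m$ the second case always applies, in particular throughout the time window of [KvW].

**Theorem 3 (Independence).** *Let Assumptions 1–3 hold. Take initial data $m^i_\sigma\to(y_i,n_i)$, $i=1,\dots,J$, with $\log_+(1/|m^i_\sigma-m^j_\sigma|)=o(\sigma^{-4/3})$ for $i\ne j$. Let $y^i(t),n^i(t)$ be the positions and directions of the solutions. Then the processes $(\sigma^2y^i,n^i)(\cdot/\sigma^2)$ converge jointly in law, locally uniformly, to*
$$\Big(c\int_0^\cdot N^i\,dt,\ N^i\Big),\qquad i=1,\dots,J.$$
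*Here the $N^i$ are independent Brownian motions on $S^{d-1}$ with generator $\frac D2\Delta$ and $N^i(0)=n_i$.*

In dimensions two and three, the chaos depends on the motion of the spot, as the last theorem shows.

**Theorem 4 (Spots at rest).** *Let $u^*$ be a stable radial spot with $c=0$ (Assumption 2′), and let $\Theta$ be the response of its position. Let Assumptions 1 and 3 hold, without requiring $D>0$, and put*
$$\Lambda_0=\frac{d-4}{2d(d+2)}\int|k|^2|\Theta(k)|^2\hat q(k)\,dk.$$
*For every $v_0\notin\mathcal X^s$ and $\varepsilon>0$ there are $C,a,\sigma_0>0$ such that, for all $\sigma\le\sigma_0$ and $t\ge0$,*
$$\mathbb P\Big[\big|\log\|v_\sigma(t)\|-\Lambda_0\sigma^2t\big|>\varepsilon\sigma^2t+C\Big]\le Ce^{-a\sigma^2t}+Cte^{-a/\sigma^2}.$$

*Remark 1.1.* Spots are only expected to be metastable. The exponents above are therefore finite-time exponents, valid for exponentially long times. We make no claim about $t\to\infty$ at fixed $\sigma$. A solution which has ceased to exist is counted as violating the stated estimates.

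*Remark 1.2.* Section 5 verifies all assumptions for an explicit system with global feedback. For the models cited above, linear stability remains a hypothesis.

### 1.2. Synchronization and chaos by noise

Weak common noise synchronizes limit cycle oscillators [TT], and general criteria for synchronization are given in [FGS]. Gess and Tsatsoulis [GT] proved negativity of the top Lyapunov exponent for gradient systems of SPDEs with a sphere of minima.

Noise can also produce chaos near a stable limit cycle if the shear is large [LY, CE, B]. For a traveling spot no large parameter is needed, because symmetry provides an undamped shear.

The power $2/3$ is known for nilpotent linear SDEs from Pinsky and Wihstutz [PW], and for planar Hamiltonian systems from Baxendale and Goukasian [BG]. It also governs rays in random media [KW]. The threshold $d=4$ in Theorem 4 is that of isotropic Brownian flows of gradient type [LJ]. Our contribution is to show that these laws govern patterns of an SPDE, and to derive the nonlinear consequences.

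### 1.3. Phase reduction

Following [KvW], we use the isochronal phase, which goes back to Winfree and Guckenheimer [G] and was developed for SPDEs by Adams and MacLaurin [AM]. Two new difficulties arise.

First, a small rotation of a moving spot produces a displacement that grows linearly in time. The linearization therefore has a Jordan block, as in the deterministic theory of relative equilibria [SSW]. The stochastic stability theorem of [vW] assumes a bounded linearized semigroup and does not apply.

Second, approximating each solution separately cannot detect a Lyapunov exponent, because the error may exceed the separation. We instead approximate the *difference* of two solutions, with a small relative error.

### 1.4. Proof strategy

Consider a particle in the plane with speed $c$, whose heading is kicked by a random field of amplitude $\sigma$. The transverse displacement $\xi$ and the heading difference $\eta$ of a nearby particle satisfy, to leading order,
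$$d\xi=c\eta\,dt,\qquad d\eta=\sigma\sqrt K\,\xi\,d\beta,$$
for some $K>0$. The substitution $s=\sigma^{2/3}t$, $\theta=\sigma^{-2/3}\eta$ removes $\sigma$. The resulting flow preserves volume and has a positive exponent. We transfer this picture to (1.2) in three steps.

(i) We show that pairs of solutions stay, for exponentially long times, in a cone where their difference is controlled by the difference of their phases.

(ii) We compare small positive and negative moments of the separation with those of a linear SDE. The use of such moments follows Baxendale and Stroock [BS].

(iii) We combine the negative moments with an occupation time estimate to show that the spots escape from each other.

### 1.5. Outline

Section 2 contains the setting. Step (i) is carried out in Section 3, and steps (ii) and (iii) in Section 4. Section 5 treats the example, and Section 6 lists open problems.

## 2. Setting, assumptions and preliminaries

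### 2.1. Notation

Fix an integer $\ell>d/2$ and let $\mathcal X=H^\ell(\mathbb R^d;\mathbb R^N)$. The Euclidean group $E(d)$ acts isometrically by $\gamma u=u\circ\gamma^{-1}$. We write $\|\cdot\|$ for the norm of $\mathcal X$, and also for operator and Hilbert–Schmidt norms. Linear maps are extended to complex arguments when needed. Constants $C,a>0$ may change from line to line. They never depend on $\sigma$ or $t$, and $\sigma$ is always taken sufficiently small.

### 2.2. Analytic setting and linear stability

**Assumption 1.** The operator $A$ generates a $C_0$-semigroup on $\mathcal X$. The maps $f,h:\mathcal X\to\mathcal X$ are smooth, and they and each of their derivatives are bounded on bounded sets. The semigroup, $f$ and $h$ commute with $E(d)$. Finally, $g\in C^\infty(\mathbb R^N;\mathbb R^N)$ and $g(0)=0$.

Let $\Phi_t$ be the semiflow of (1.2) with $\sigma=0$.

**Assumption 2.** There are $c>0$ and $u^*\in\mathcal X\setminus\{0\}$ such that:

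- $\Phi_tu^*=u^*(\cdot-cte_1)$, and $u^*$ is invariant under all orthogonal maps fixing $e_1$.
- The map $\gamma\mapsto\gamma u^*$ is smooth from $E(d)$ to $\mathcal X$.
- Let $P(t)v=(\Phi_t'(u^*)v)(\cdot+cte_1)$, and let $\mathcal X^c$ be spanned by the functions $\partial_iu^*$ and $(x_j\partial_1-x_1\partial_j)u^*$. There is a closed $P(t)$-invariant complement $\mathcal X^s$ of $\mathcal X^c$ on which $\|P(t)\|\le Ce^{-a_0t}$, with $a_0>0$.

**Assumption 2′** is the same statement with $c=0$ and $u^*$ radial. In that case $\mathcal X^c$ is spanned by the $\partial_iu^*$. We use Assumption 2 until Section 4.6.

Let $\Pi^c,\Pi^s$ be the associated projections. For $m=(y,n)$ set $U(m)=u^*(R^{-1}(\cdot-y))$, where $R$ is orthogonal and $Re_1=n$. We regard $\mathcal M$ as a subset of $\mathbb R^{2d}$ and put $m_0=(0,e_1)$. We write $\Sigma=U(\mathcal M)$, and $\Sigma_\delta$ for its open $\delta$-neighborhood.

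With the linear maps $\phi_t(y,n)=(y+ctn,n)$ we have $\Phi_tU=U\phi_t$. Differentiating gives the Jordan block:
$$P(t)U'(m_0)(\xi,\eta)=U'(m_0)(\xi+ct\eta,\eta). \tag{2.1}$$
In particular $\|P(t)\|\le C(1+t)$.

No directional derivative of $u^*$ vanishes, so (2.1) shows that $U'(m_0)$ is injective. Moreover, $\langle U(m),U(\tilde m)\rangle\to0$ as $|y-\tilde y|\to\infty$. If $U(m)=U(\tilde m)$, applying $\Phi_t$ for large $t$ therefore gives $n=\tilde n$. Then $y=\tilde y$, since $u^*$ is not periodic. By homogeneity and compactness,
$$\|U(\tilde m)-U(m)\|\asymp|\tilde m-m|\wedge1. \tag{2.2}$$

### 2.3. Noise

Let $\psi(v)\in e_1^\perp$ be the direction component of $U'(m_0)^{-1}\Pi^cv$. Under Assumption 2′, define $\psi$ instead by $\Pi^cv=-\psi(v)\cdot\nabla u^*$. The *response function* is
$$\Theta(k)=\psi\big(g(u^*)e^{ik\cdot x}\big)\in\mathbb C^d.$$

**Assumption 3.** The noise $W$ is a scalar centered Gaussian field with
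$$\mathbb E[W(t,x)W(t',x')]=(t\wedge t')\int e^{ik\cdot(x-x')}\hat q(k)\,dk,$$
where $\hat q\ge0$ is radial and $\int(1+|k|^2)^\ell\hat q\,dk<\infty$. Moreover, $D=\frac1{d-1}\int|\Theta|^2\hat q\,dk>0$.

Thus $W$ is a cylindrical Wiener process on its reproducing kernel space $\mathcal H$, on which $E(d)$ acts unitarily. Let $(\chi_j)$ be an orthonormal basis of $\mathcal H$. For $z_1,z_2\in\mathcal X$ and bounded linear maps $L_1,L_2:\mathcal X\to\mathbb R^d$,
$$\sum_jL_1(z_1\chi_j)L_2(z_2\chi_j)^\top=\int L_1(z_1e^{ik\cdot x})L_2(z_2e^{ik\cdot x})^*\hat q\,dk. \tag{2.3}$$
Similarly, $\sum_j\|z\chi_j\|^2\le C\|z\|^2$. Hence $G(u)\chi:=g(u)\chi$ defines a smooth map $G$ from $\mathcal X$ to the Hilbert–Schmidt operators $\mathcal H\to\mathcal X$.

All events considered below confine the solutions to $\Sigma_1$. We may therefore multiply $f,h,G$ by a smooth cutoff in $\|u\|^2$ which equals one on $\Sigma_1$. Then they and all their derivatives are bounded. Solutions are global and mean-square differentiable in the initial condition [DZ, Chapter 9].

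### 2.4. Probabilistic tools

If $\Psi$ is progressively measurable with Hilbert–Schmidt norm at most $K$, then by [vW, Proposition 2.2],
$$\mathbb P\Big[\sup_{t\le T}\Big\|\int_0^te^{(t-t')A}\Psi\,dW\Big\|\ge\lambda\Big]\le e\exp(-a_T\lambda^2/K^2). \tag{2.4}$$

We also need classical results on products of i.i.d. random matrices. Let $Y$ be a random element of $SL(E)$, where $\dim E<\infty$ and $\mathbb E\log\|Y\|<\infty$. Let $\mathcal G$ be the support of its law and $\Lambda$ the top exponent.

- **(F1)** If no probability measure on the projective space is invariant under every element of $\mathcal G$, then $\Lambda>0$ [F].
- **(F2)** If $E_0$ is a $\mathcal G$-invariant subspace, then $\Lambda$ is the larger of the top exponents on $E_0$ and $E/E_0$ [FK].
- **(F3)** If the top exponent on every nonzero $\mathcal G$-invariant subspace equals $\Lambda$, then $\int\mathbb E\log(|Yz|/|z|)\,d\mu(z)=\Lambda$ for every stationary measure $\mu$ on the projective space [FK].

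## 3. Phase reduction

### 3.1. Isochronal phase

**Proposition 3.1.** *There are $\delta_0>0$ and a map $\pi:\Sigma_{\delta_0}\to\mathcal M$, with bounded derivatives of orders one to four, such that*
$$\|\Phi_tu-U(\phi_t\pi(u))\|\to0\qquad(t\to\infty). \tag{3.1}$$
*The map $\pi$ is $E(d)$-equivariant and satisfies $\pi\circ U=\mathrm{id}$ and $\pi'(u^*)=U'(m_0)^{-1}\Pi^c$. Moreover, $\pi\Phi_t=\phi_t\pi$ wherever both sides are defined.*

*Proof.* Let $U(\varpi_0(u))$ be the point of $\Sigma$ nearest to $u$. By (2.2), homogeneity and the implicit function theorem, $\varpi_0$ is defined on some $\Sigma_\delta$ and has five bounded derivatives there. Expanding $\Phi_T$ around this nearest point and using Assumption 2, we get for $u\in\Sigma_\delta$
$$\operatorname{dist}(\Phi_Tu,\Sigma)\le(Ce^{-a_0T}+C_T\delta)\operatorname{dist}(u,\Sigma),\qquad\|\Phi_T'(u)\|\le C(1+T)+C_T\delta.$$
Choose $T$ large and then $\delta$ small. The two factors are then bounded by numbers $\alpha$ and $\beta\ge2$ with $\alpha\beta^{24}\le\frac12$. Thus $\Phi_T$ maps $\Sigma_\delta$ into itself. The chain rule and induction give $\|\Phi_{jT}^{(i)}\|\le C\beta^{ij}$ on $\Sigma_\delta$ for $1\le i\le5$.

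The map $F=\varpi_0\Phi_T-\phi_T\varpi_0$ vanishes on $\Sigma$ and has five bounded derivatives. Hence $F_j=F\circ\Phi_{jT}$ satisfies $|F_j|\le C\alpha^j$ and $\|F_j^{(i)}\|\le C\beta^{ij}$. Approximating derivatives by finite differences of step $\lambda\le\delta/10$ gives, on $\Sigma_{\delta/2}$ and for $i\le4$,
$$\|F_j^{(i)}\|\le C\lambda^{-i}\alpha^j+C\lambda\beta^{5j}.$$
For $\lambda=\beta^{-6j}\delta/10$, the right-hand side is at most $C2^{-j}$.

Put $\varpi_j=\phi_{-jT}\varpi_0\Phi_{jT}$. Then $\varpi_{j+1}-\varpi_j=\phi_{-(j+1)T}F_j$, and $\|\phi_t\|\le1+c|t|$. So $\varpi_j$ converges, together with four derivatives, to a map $\pi$. We also obtain $|\varpi_0\Phi_{jT}u-\phi_{jT}\pi(u)|\le C(1+j)^2\alpha^j$. This gives (3.1) along multiples of $T$, and then for all times, since $\Phi_t$ is Lipschitz uniformly in $t\le T$.

By (2.2), property (3.1) determines $\pi(u)$ uniquely. Equivariance, $\pi U=\mathrm{id}$ and $\pi\Phi_t=\phi_t\pi$ follow. Differentiating the last identity gives $\pi'(u^*)=\phi_{-t}\pi'(u^*)P(t)$. Letting $t\to\infty$ shows that $\pi'(u^*)$ vanishes on $\mathcal X^s$. ∎

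We call the components of $\pi(u)=(y,n)$ the *position* and *direction* of $u$. The remainder $\mathsf w(u)=u-U(\pi(u))$ has bounded derivatives, and $\mathsf w'(u^*)=\Pi^s$. After shrinking $\delta_0$, the first three derivatives of $\pi$ and $\mathsf w$ are globally Lipschitz on $\Sigma_{\delta_0}$.

### 3.2. Reduced phase SDE

Define
$$\mathfrak a(u)=\pi'(u)h(u)+\tfrac12\sum_j\pi''(u)[g(u)\chi_j,g(u)\chi_j],\qquad\mathfrak b(u)=\pi'(u)G(u).$$
These maps are bounded and have two bounded derivatives. We denote their position components by $\mathfrak a_1,\mathfrak b_1$ and their direction components by $\mathfrak a_2,\mathfrak b_2$.

**Lemma 3.2.** *As long as a solution $u$ of (1.2) stays in $\Sigma_{\delta_0}$, its phase $m=\pi(u)=(y,n)$ satisfies*
$$dm=(cn,0)\,dt+\sigma^2\mathfrak a(u)\,dt+\sigma\mathfrak b(u)\,dW. \tag{3.2}$$

*Proof.* For $z\in D(A)\cap\Sigma_{\delta_0}$, differentiating $\pi\Phi_tz=\phi_t\pi z$ at $t=0$ gives $\pi'(z)[Az+f(z)]=(cn(z),0)$.

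Let $J_\lambda=\lambda(\lambda-A)^{-1}$. The process $u_\lambda=J_\lambda u$ satisfies, in the strong sense,
$$du_\lambda=[Au_\lambda+J_\lambda f(u)+\sigma^2J_\lambda h(u)]\,dt+\sigma J_\lambda G(u)\,dW.$$
Apply Itô's formula to $\pi(u_\lambda)$. The drift of order $\sigma^0$ equals $(cn(u_\lambda),0)+\pi'(u_\lambda)[J_\lambda f(u)-f(u_\lambda)]$. Since $u_\lambda\to u$ locally uniformly in time, letting $\lambda\to\infty$ gives (3.2). ∎

### 3.3. Validity of the approximation

For a pair $u,\tilde u\in\Sigma_{\delta_0}$ we write $m,\tilde m$ for the phases, $w,\tilde w$ for the remainders, and $r=|\tilde m-m|$. Define the cones
$$\mathcal K(\delta,\kappa)=\big\{(u,\tilde u):\ \|w\|<\delta,\ \|\tilde w\|<\delta,\ \|\tilde w-w\|<\kappa r\big\}.$$
Every pair $(U(m),U(\tilde m))$ with $m\ne\tilde m$ lies in all of these sets. For a pair of solutions, let $\tau_\kappa$ be the exit time from $\mathcal K(\kappa,\kappa)$.

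If $F'$ is bounded and Lipschitz, the fundamental theorem of calculus gives
$$\begin{aligned}&F(\tilde z+\tilde e)-F(\tilde z)-F(z+e)+F(z)\\&\qquad=\int_0^1F'(\tilde z+\lambda\tilde e)[\tilde e-e]\,d\lambda+O\big(\|e\|(\|\tilde z-z\|+\|\tilde e-e\|)\big).\end{aligned} \tag{3.3}$$
Take $z=U(m)$ and $e=w$, and likewise for $\tilde u$, and use (2.2). There is $\kappa_0>0$ such that on $\mathcal K(\kappa,\kappa)$, for $\kappa\le\kappa_0$ and $F\in\{\mathfrak a,\mathfrak b\}$,
$$F(\tilde u)-F(u)=F(U(\tilde m))-F(U(m))+O(\kappa r),\qquad\|\tilde u-u\|\asymp r\wedge1. \tag{3.4}$$

**Lemma 3.3.** *Let $T>0$ and $\varepsilon\in(0,1)$. Let $u,\tilde u$ be solutions with $\Delta_0=\|\tilde u(0)-u(0)\|>0$. Put $e(t)=u(t)-\Phi_tu(0)$ and $\tilde e(t)=\tilde u(t)-\Phi_t\tilde u(0)$. With probability at least $1-Ce^{-a/\sigma^2}$,*
$$\sup_{t\le T}\max\big\{\|e\|,\ \|\tilde e\|,\ \|\tilde e-e\|/\Delta_0\big\}<\varepsilon.$$
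*The constants depend on $T$ and $\varepsilon$, but not on the initial data.*

*Proof.* Stop when the maximum reaches $\varepsilon$. Until then $\|\tilde u-u\|\le C_T\Delta_0$, so $G(u)$, $G(\tilde u)$ and $(G(\tilde u)-G(u))/\Delta_0$ are bounded. Fix $\varepsilon'>0$. By (2.4), the three corresponding stochastic convolutions, multiplied by $\sigma$, stay below $\varepsilon'$ with probability at least $1-Ce^{-a/\sigma^2}$.

On this event, Grönwall's lemma gives $\|e\|+\|\tilde e\|\le C_T(\varepsilon'+\sigma^2)$. Applying (3.3) to $f$ and using Grönwall's lemma again gives $\|\tilde e-e\|\le C_T(\varepsilon'+\sigma^2)\Delta_0$. For small $\varepsilon'$ and $\sigma$, the stopping time therefore exceeds $T$. ∎

Suppose that the deterministic solutions stay in $\Sigma_{\delta_0/2}$ and that $\varepsilon<\delta_0/2$. Applying (3.3) to $\pi$ and $\mathsf w$, we find that on the event of Lemma 3.3
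$$\text{the noise changes }w,\tilde w\text{ by }O(\varepsilon),\text{ and }\tilde w-w,\ \tilde m-m\text{ by }O_T(\varepsilon\Delta_0). \tag{3.5}$$

**Proposition 3.4 (Cone invariance).** *For every $\kappa\in(0,\kappa_0]$ there are $\delta,\kappa'\in(0,\kappa)$ and $C,a>0$ such that, for all initial pairs in $\mathcal K(\delta,\kappa')$ and all $t\ge0$,*
$$\mathbb P[\tau_\kappa\le t]\le C(1+t)e^{-a/\sigma^2}.$$

*Proof.* Let $\|\Pi^sP(t)\|\le C_1e^{-a_0t}$, and fix $T$ with $C_1e^{-a_0T}(1+cT)\le\frac18$.

First take $\sigma=0$ and $t\le T$. The map $F=\mathsf w\circ\Phi_t$ vanishes on $\Sigma$. By equivariance, $\|F'\|\le C_1e^{-a_0t}$ on $\Sigma$. Hence (3.3) gives
$$\|w(t)\|,\|\tilde w(t)\|\le(C_1e^{-a_0t}+C_T\delta)\delta,\qquad\|\tilde w(t)-w(t)\|\le(C_1e^{-a_0t}\kappa'+C_T\delta)\,r(0).$$
Since the phases evolve by $\phi_t$, we also have $r(t)\ge r(0)/(1+ct)$.

Choose $\kappa'$ small compared to $\kappa$, and then $\delta$ small compared to $\kappa'$. The deterministic pair then stays in $\mathcal K(\kappa/2,\kappa/2)$ on $[0,T]$, and lies in $\mathcal K(\delta/2,\kappa'/2)$ at time $T$.

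Now use (3.5) with $\varepsilon$ small compared to $\delta$, noting that $\Delta_0\le Cr(0)$. With probability at least $1-Ce^{-a/\sigma^2}$, the stochastic pair stays in $\mathcal K(\kappa,\kappa)$ on $[0,T]$ and is back in $\mathcal K(\delta,\kappa')$ at time $T$. The Markov property and a union bound finish the proof. ∎

## 4. The reduced SDE

### 4.1. Properties of the coefficients

Put $\Theta_n(k)=R\Theta(R^{-1}k)$, where $Re_1=n$. Proposition 3.1 and (2.3) give
$$\mathfrak b_2(U(m))\,\mathfrak b_2(U(\tilde m))^*=\int e^{ik\cdot(y-\tilde y)}\Theta_n(k)\Theta_{\tilde n}(k)^*\hat q(k)\,dk. \tag{4.1}$$
Let $\mathsf B(m)\xi$ be the derivative of $\mathfrak b_2\circ U$ at $m$ in the direction $(\xi,0)$. By (4.1), for every $y$,
$$(\mathsf B(y,e_1)\xi)(\mathsf B(y,e_1)\xi)^*=\int(k\cdot\xi)^2\,\Theta\Theta^*\hat q\,dk=:\mathcal Q(\xi).$$
The integral is finite because $\mathfrak b_2\circ U$ is differentiable.

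**Lemma 4.1.**

1. *At $U(y,n)$ we have $\mathfrak b_2\mathfrak b_2^*=D(I-nn^\top)$ and $\mathfrak a_2=-\frac{d-1}2Dn$.*
2. *The matrix (4.1) tends to zero as $|y-\tilde y|\to\infty$, uniformly in $n,\tilde n$.*
3. *For every $R>0$, the norm $\|\mathfrak b_2(U(y+\xi,n))-\mathfrak b_2(U(y,n))\|$ has a positive lower bound on $|\xi|\ge R$.*
4. *For $\xi\ne0$, the range of $\mathcal Q(\xi)$ is $e_1^\perp$.*

*Proof.* (1) Both quantities are invariant under the orthogonal maps fixing $n$. This gives the first formula and shows that $\mathfrak a_2$ is parallel to $n$. Differentiating $|n(u)|^2=1$ twice gives $2n\cdot\mathfrak a_2+\|\mathfrak b_2\|^2=0$.

(2) This is the Riemann–Lebesgue lemma, since the functions $\Theta_n\Theta_{\tilde n}^*\hat q$ form a compact subset of $L^1$.

(3) After a rotation, the squared norm equals $\int|e^{ik\cdot\xi}-1|^2|\Theta|^2\hat q\,dk$. This is continuous, positive for $\xi\ne0$, and tends to $2(d-1)D$ at infinity.

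(4) The vector $\Theta(k)$ is orthogonal to $e_1$ and is fixed by the orthogonal maps fixing $e_1$ and $k$. For almost every $k$ it is therefore a multiple of $k-k_1e_1$. Let $\zeta\in e_1^\perp\setminus\{0\}$. The set $\{|\Theta|^2\hat q>0\}$ has positive measure, and $(k\cdot\xi)^2|\zeta\cdot\Theta|^2>0$ almost everywhere on it. Hence $\zeta\cdot\mathcal Q(\xi)\zeta>0$. ∎

### 4.2. Positivity of the Lyapunov exponent

Define a matrix-valued Brownian motion by $\mathsf M(s)\xi=(\mathsf B(m_0)\xi)W(s)$, so that $\mathsf M(1)\xi$ has covariance $\mathcal Q(\xi)$. Let $Y_s$ be the fundamental solution on $\mathbb R^{2d}$ of
$$d\xi=c\,\theta\,ds,\qquad d\theta=d\mathsf M\,\xi. \tag{4.2}$$
The subspace $E=\mathbb R^d\times e_1^\perp$ is invariant. We define $\Lambda$ as the top Lyapunov exponent of $Y$ on $E$.

**Proposition 4.2.** *We have $\Lambda>0$. As $S\to\infty$ through the integers, $S^{-1}\mathbb E\log|Y_Sz|\to\Lambda$ uniformly over unit vectors $z\in E$. For $d=2$, formula (1.3) holds.*

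*Proof.* Let $\mathcal V$ be the linear space of matrices which supports $\mathsf M(1)$. By Lemma 4.1(4), $\mathcal V\xi=e_1^\perp$ for every $\xi\ne0$. On $E$ define
$$\mathsf N(\xi,\theta)=(c\theta,0),\qquad\mathsf N_H(\xi,\theta)=(0,H\xi),\quad H\in\mathcal V.$$
We have $\mathsf N^2=0$ and $\mathsf N_H\mathsf N_{H'}=0$. Thus the Itô and Stratonovich forms of (4.2) agree, and $\det Y_s=1$.

Apply the support theorem [SV] with controls concentrated near time one. It shows that the support $\mathcal G$ of $Y_1$ contains $(I+\mathsf N_H)(I+\mathsf N)$ for every $H\in\mathcal V$, including $H=0$. A measure or subspace invariant under $\mathcal G$ is therefore invariant under $I+\mathsf N$ and all $I+\mathsf N_H$.

Since $(I+\mathsf N)^j=I+j\mathsf N$, every projective orbit of $I+\mathsf N$ converges to a point of $\ker\mathsf N$. An invariant probability measure must thus be carried by $\ker\mathsf N=\{\theta=0\}$. In the same way it is carried by $\bigcap_H\ker\mathsf N_H=\{\xi=0\}$. This is impossible, so $\Lambda>0$ by (F1).

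The subspace $E_0=e_1^\perp\times e_1^\perp$ is invariant, and $Y$ acts trivially on $E/E_0$. By (F2), the top exponent on $E_0$ is $\Lambda$.

A nonzero invariant subspace contains a vector with $\xi\ne0$, after applying $\mathsf N$ if necessary. Applying the $\mathsf N_H$ and then $\mathsf N$ shows that it contains $E_0$. Hence (F3) applies.

Now take unit vectors $z_j\in E$ and integers $S_j\to\infty$. The averages of the laws of the lines through $Y_iz_j$, $0\le i<S_j$, have only stationary limit points. The integral of the continuous function $\mathbb E\log(|Y_1z|/|z|)$ against the $j$-th average is $S_j^{-1}\mathbb E\log|Y_{S_j}z_j|$. By (F3) it tends to $\Lambda$, which proves the uniform convergence.

For $d=2$, the system on $E_0$ is $\ddot\xi=\sqrt K\,\xi\dot\beta$ with $K=c^2\int k_2^2|\Theta|^2\hat q\,dk$. Its exponent is known to be $(3K/4)^{1/3}\,\Gamma(1/2)/\Gamma(1/6)$, see [DG, IL]. ∎

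### 4.3. Moments of the separation

Put $\nu=\sigma^{2/3}$. From now on we use the slow time $s=\nu t$, and write $\tau=\nu\tau_\kappa$. For a pair of solutions set
$$\xi=\tilde y-y,\qquad\theta=\nu^{-1}(\tilde n-n),\qquad Z=(\xi,\theta),\qquad\rho=|Z|.$$
Note that $\nu\rho\le r\le\rho$. Abbreviate $[F]=F(\tilde u)-F(u)$. With the rescaled Wiener process $B$, Lemma 3.2 gives, for $s<\tau$,
$$\begin{aligned}d\xi&=c\theta\,ds+\nu^2[\mathfrak a_1]\,ds+\nu[\mathfrak b_1]\,dB,\\ d\theta&=\nu[\mathfrak a_2]\,ds+[\mathfrak b_2]\,dB,\\ dn&=\nu^2\mathfrak a_2(u)\,ds+\nu\mathfrak b_2(u)\,dB.\end{aligned} \tag{4.3}$$
By (3.4), all brackets are $O(\rho\wedge1)$. So $\log\rho$ has bounded drift and diffusion coefficients up to time $\tau$. In particular $\rho$ does not reach zero, and
$$\mathbb E\sup_{s\le S}\rho(s\wedge\tau)^{p}\le C_S\,\rho(0)^{p},\qquad|p|\le2. \tag{4.4}$$

**Proposition 4.3.** *For every $\varepsilon\in(0,\Lambda)$ there are $p\in(0,1]$, $\kappa\le\kappa_0$ and $C>0$ such that, for all initial pairs in $\mathcal K(\kappa,\kappa)$ and all $s\ge0$,*
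$$\mathbb E\big[(\rho(s)\wedge1)^p;\ s<\tau\big]\le C\rho(0)^pe^{p(\Lambda+\varepsilon)s}, \tag{4.5}$$
$$\mathbb E\big[\rho(s)^{-p};\ s<\tau\big]\le C\rho(0)^{-p}e^{-p(\Lambda-\varepsilon)s}+C. \tag{4.6}$$

*Proof. Step 1: the linear system.* By Proposition 4.2, fix $S$ such that $|\mathbb E\log|Y_Sz|-\Lambda S|\le\varepsilon S/4$ for all unit $z\in E$. Both $Y_S$ and $Y_S^{-1}$ have all moments, so
$$\mathbb E|Y_Sz|^{\pm p}\le1\pm p\,\mathbb E\log|Y_Sz|+C_Sp^2.$$
We can therefore fix $p\in(0,1]$ such that
$$\mathbb E|Y_Sz|^{\pm p}\le e^{p(\pm\Lambda+\varepsilon/2)S}|z|^{\pm p},\qquad z\in E\setminus\{0\}. \tag{4.7}$$
On $[0,S]\times(\mathbb R^{2d}\setminus\{0\})$ let $F(s,z)=\mathbb E|Y_{S-s}z|^{\pm p}$. It satisfies $|\nabla^jF|\le C_S|z|^{\pm p-j}$ for $j\le2$, and the backward equation
$$\partial_sF+c\,\theta\cdot\nabla_\xi F+\tfrac12\operatorname{tr}\big(\mathcal Q(\xi)\nabla_\theta^2F\big)=0.$$

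*Step 2: one time block.* By rotation invariance we may assume $n(0)=e_1$. Put $\mathcal E=\kappa+\nu+\rho+|n-e_1|$. From (3.4), the bound $|\tilde n-n|\le\nu\rho$ and Taylor's formula, we get $[\mathfrak b_2]=\mathsf B(y,e_1)\xi+O(\mathcal E\rho)$. Both $[\mathfrak b_2]$ and $\mathsf B(y,e_1)\xi$ are $O(\rho)$, so
$$[\mathfrak b_2][\mathfrak b_2]^*=\mathcal Q(\xi)+O(\mathcal E\rho^2).$$
By (4.3) and the backward equation, the drift of $F(s,Z(s))$ is thus bounded by $C_S\mathcal E\rho^{\pm p}$.

The last line of (4.3) gives $\mathbb E\sup_{s\le S\wedge\tau}|n-e_1|^2\le C_S\nu^2$. Since $F\ge0$, Itô's formula, (4.4) and the Cauchy–Schwarz inequality yield
$$\mathbb E\big[\rho(S)^{\pm p};\ S<\tau\big]\le F(0,Z(0))+C_S\big(\kappa+\nu+\rho(0)\big)\rho(0)^{\pm p}.$$
Because $|\tilde n|=1$, we have $e_1\cdot\theta(0)=-\nu|\theta(0)|^2/2$. So $Z(0)/\rho(0)$ lies within distance $\nu\rho(0)$ of $E$. By (4.7), we can choose $\kappa$ and $\rho_*\in(0,1)$ so small that, for small $\sigma$,
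$$\mathbb E\big[\rho(S)^{\pm p};\ S<\tau\big]\le e^{p(\pm\Lambda+\varepsilon)S}\rho(0)^{\pm p}\qquad\text{if }\rho(0)\le\rho_*. \tag{4.8}$$

*Step 3: iteration.* Put
$$V_j^+=\mathbb E\big[(\rho(jS)\wedge\rho_*)^p;\ jS<\tau\big],\qquad V_j^-=\mathbb E\big[\rho(jS)^{-p};\ jS<\tau\big].$$
Condition at time $jS$. If $\rho(jS)\le\rho_*$ we use (4.8). Otherwise $\rho\wedge\rho_*$ is already maximal, and (4.4) bounds the negative moment. This gives
$$V^+_{j+1}\le e^{p(\Lambda+\varepsilon)S}V^+_j,\qquad V^-_{j+1}\le e^{-p(\Lambda-\varepsilon)S}V^-_j+C_S\rho_*^{-p}.$$
Iterating proves the claim at multiples of $S$, and (4.4) covers the intermediate times. ∎

### 4.4. Proof of Theorem 1

We may assume $\varepsilon<\Lambda$. Take $p,\kappa$ from Proposition 4.3 and $\delta,\kappa'$ from Proposition 3.4. Let $u,\tilde u$ start at $u^*$ and $u^*+\eta v_0$, where $\eta>0$ is small.

Since $v_0\notin\mathcal X^s$, we have $\pi'(u^*)v_0\ne0$. The norm of $\Pi^sP(t)v_0$ decays exponentially, whereas $|\phi_t\pi'(u^*)v_0|\ge a/(1+t)$. So there is a time $t_0$ at which, for all small $\eta$, the deterministic pair lies in $\mathcal K(\delta/2,\kappa'/2)$ and has $r\asymp\eta$.

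By (3.5), with probability at least $1-Ce^{-a/\sigma^2}$, the stochastic pair lies in $\mathcal K(\delta,\kappa')$ at time $t_0$ and has $r\asymp\eta$. We restart at this time, so that $\eta/C\le\rho(0)\le C\eta/\nu$.

Fix $\sigma$ and $t\ge t_0+1$, and put $s=\nu(t-t_0)$. For smaller $t$ the theorem holds after enlarging $C$. By Markov's inequality and Propositions 3.4 and 4.3,
$$s<\tau\qquad\text{and}\qquad\rho(0)e^{(\Lambda-2\varepsilon)s}\le\rho(s)\le\rho(0)e^{(\Lambda+2\varepsilon)s}<1$$
hold for small $\eta$, outside an event of probability at most
$$Ce^{-p\varepsilon s}+C(\eta/\nu)^pe^{p\Lambda s}+Cte^{-a/\sigma^2}.$$
Off this event, (3.4) and $\nu\rho\le r\le\rho$ give
$$C^{-1}\nu\,e^{(\Lambda-2\varepsilon)\nu t}\le\eta^{-1}\|\tilde u(t)-u(t)\|\le C\nu^{-1}e^{(\Lambda+2\varepsilon)\nu t}.$$
As $\eta\to0$, the middle expression converges in probability to $\|v_\sigma(t)\|$, and the second term in the probability bound disappears. Finally, $\log(C/\nu)\le\log\sigma^{-1}$ for small $\sigma$, and $\varepsilon$ was arbitrary. ∎

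### 4.5. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Put $s_\sigma=\nu t_\sigma$, and note that $\rho(0)=\rho_\sigma$. Proposition 3.4 applies with every fixed $\kappa$, and $\sigma^2\log t_\sigma\to0$. Hence
$$\mathbb P[\tau\le s_\sigma]\to0,\qquad\sup_{s\le s_\sigma\wedge\tau}\big(\|w\|+\|\tilde w\|\big)\xrightarrow{\ \mathbb P\ }0. \tag{4.9}$$

In the first case of the theorem, $\rho(0)\le e^{-(\Lambda+2\varepsilon)s_\sigma}$ for some $\varepsilon>0$ and all small $\sigma$. The claim follows from (4.5) and (3.4).

In the second case, $\rho(0)\ge e^{-(\Lambda-2\varepsilon)s_\sigma}$ for some $\varepsilon>0$. It suffices to show that $|\xi(s_\sigma)|\to\infty$ in probability. Indeed, the two profiles are then asymptotically orthogonal, and (4.9) gives the limit $\sqrt2\|u^*\|$.

Let
$$L=s_\sigma^{1/2}\wedge\nu^{-1},\qquad s_0=s_\sigma-L,\qquad I=[s_0,s_\sigma].$$
Then $L\to\infty$, $L=o(s_\sigma)$ and $\nu\sqrt L\to0$. We stop all processes at $\tau$. For $\mathcal S\subset\mathbb R^{2d}$ define the occupation fraction
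$$\mathfrak f(\mathcal S)=\limsup_{\sigma\to0}\frac1L\int_I\mathbb P\big[Z(s)\in\mathcal S,\ s<\tau\big]\,ds.$$

*Step 1: three occupation estimates.* For all $\delta,R,K>0$ we claim that
$$\mathfrak f(\rho\le\delta)\le C\delta^p,\qquad\mathfrak f(|\xi|\le R,\,|\theta|\ge K)\le C\sqrt{R/K^3},\qquad\mathfrak f(|\xi|\ge R,\,|\theta|\le K)=0. \tag{4.10}$$

The first estimate follows from (4.6), whose right-hand side is bounded for $s\in I$.

For the second, divide $I$ into intervals of length $b=\sqrt{RK}$, with a negligible remainder. On one such interval, (4.3) and Doob's inequality show that $\theta$ oscillates by more than $K/2$ with probability at most $Cb/K^2+o(1)$. Similarly, $\xi-c\int\theta$ oscillates by more than $R$ with probability $o(1)$. If neither happens, any two visits to the set at times $s<s'<\tau$ in that interval satisfy
$$2R\ge|\xi(s')-\xi(s)|\ge c(s'-s)K/2-R.$$
So at most $6R/(cK)$ time is spent in the set. The occupation fraction is therefore at most $Cb/K^2+6R/(cKb)\le C\sqrt{R/K^3}$.

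For the third, apply Itô's formula to $(1+|\theta|^2)^{1/2}$. This function is 1-Lipschitz, and the eigenvalues of its Hessian are at least $(1+|\theta|^2)^{-3/2}$. Hence
$$\mathbb E\int_I\mathbb 1_{s<\tau}\frac{\|[\mathfrak b_2]\|^2}{(1+|\theta|^2)^{3/2}}\,ds\le2\,\mathbb E|\theta(s_\sigma)-\theta(s_0)|+C\nu L\le C(\sqrt L+\nu L)=o(L).$$
On the set in question, Lemma 4.1(3) gives $\|[\mathfrak b_2]\|\ge a_R-C(\|w\|+\|\tilde w\|+\nu K)$ with $a_R>0$. Together with (4.9), this proves the third estimate.

*Step 2: the spots are rarely close.* The set $\{|\xi|\le R\}$ is covered by the four sets
$$\{|\xi|\le R,\,|\theta|\ge K\},\quad\{|\xi|\ge\delta^4,\,|\theta|\le K\},\quad\{|\xi|\le\delta^4,\,|\theta|\ge\delta\},\quad\{\rho\le2\delta\},$$
for any $\delta<1$. Apply (4.10), and let $K\to\infty$ and $\delta\to0$. We obtain $\mathfrak f(|\xi|\le R)=0$ for every $R$. By Lemma 4.1(2) and (4.9),
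$$\frac1L\,\mathbb E\int_I\mathbb 1_{s<\tau}\big\|\mathfrak b_2(u)\mathfrak b_2(\tilde u)^*\big\|\,ds\to0. \tag{4.11}$$

*Step 3: escape.* Let $\mathcal F$ be the past at time $s_0$, and choose an $\mathcal F$-measurable unit vector $\zeta\perp n(s_0)$. Put
$$X=L^{-3/2}\int_I\mathbb 1_{s<\tau}(s_\sigma-s)\,\zeta\cdot[\mathfrak b_2]\,dB.$$
Integrating (4.3) twice gives, on $\{s_\sigma<\tau\}$,
$$\zeta\cdot\xi(s_\sigma)=\zeta\cdot\big(\xi(s_0)+cL\theta(s_0)\big)+cL^{3/2}X+O_{\mathbb P}\big(\nu L^2+\nu\sqrt L\big). \tag{4.12}$$
The error is $o_{\mathbb P}(L^{3/2})$.

On $I$, the directions $n$ and $\tilde n$ vary by $O_{\mathbb P}(\nu\sqrt L)$, which tends to zero. By Lemma 4.1(1), (4.9) and (4.11), the quadratic variation of $X$ satisfies
$$\langle X\rangle-V\xrightarrow{\ \mathbb P\ }0,\qquad V:=\tfrac D3\big(2-(\zeta\cdot\tilde n(s_0))^2\big)\in\big[\tfrac D3,\tfrac{2D}3\big].$$
By the Dambis–Dubins–Schwarz theorem, $X=\beta(\langle X\rangle)$ for a Brownian motion $\beta$ independent of $\mathcal F$. Therefore $X-\beta(V)\to0$ in probability.

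Given $\mathcal F$, the variable $\beta(V)$ has a density bounded by a constant, and the first term on the right of (4.12) is fixed. It follows that $\mathbb P[|\xi(s_\sigma)|\le R]\to0$ for every $R$. ∎

*Proof of Theorem 3.* We use the time variable $\sigma^2t$. By Proposition 3.4, all remainders tend to zero in probability, locally uniformly. By (3.2),
$$dn^i=\mathfrak a_2(u^i)\,dt+\mathfrak b_2(u^i)\,dB.$$
The coefficients are bounded, so the directions are tight.

Theorem 2 applies at every fixed positive time, since $T_\sigma=o(\sigma^{-2})$ for each pair. By Lemma 4.1(2) and dominated convergence, the cross variations of $n^i$ and $n^j$ tend to zero for $i\ne j$. By Lemma 4.1(1), every limit point solves the martingale problem for independent spherical Brownian motions with generator $\frac D2\Delta$. This problem is well posed.

Finally, (3.2) gives $\sigma^2y^i=c\int_0^\cdot n^i\,dt+O_{\mathbb P}(\sigma^2)$. ∎

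### 4.6. Proof of Theorem 4

Section 3 applies unchanged with $\mathcal M=\mathbb R^d$ and $\phi_t=\mathrm{id}$. The vector $\mathfrak a(U(y))$ does not depend on $y$ and is fixed by $O(d)$, so it vanishes. By symmetry, $\Theta(k)$ is parallel to $k$ and $|\Theta|$ is radial. Averaging over spheres gives
$$\mathcal Q(\xi)=\int(k\cdot\xi)^2\Theta\Theta^*\hat q\,dk=b\big(|\xi|^2I+2\xi\xi^\top\big),\qquad b=\frac1{d(d+2)}\int|k|^2|\Theta|^2\hat q\,dk.$$

In the time $s=\sigma^2t$, the difference $\xi=\tilde y-y$ satisfies $d\xi=[\mathfrak a]\,ds+[\mathfrak b]\,dB$. As long as the pair is in $\mathcal K(\kappa,\kappa)$ and $|\xi|\le\kappa$, (3.4) gives $[\mathfrak a]=O(\kappa|\xi|)$ and $[\mathfrak b][\mathfrak b]^*=\mathcal Q(\xi)+O(\kappa|\xi|^2)$. By Itô's formula,
$$d\log|\xi|=\Big(\tfrac b2\big((d+2)-6\big)+O(\kappa)\Big)ds+dX=\big(\Lambda_0+O(\kappa)\big)ds+dX,$$
where $X$ is a martingale with $d\langle X\rangle\le C\,ds$. In particular, $\mathbb P[|X(s)|>\varepsilon s/2]\le2e^{-as}$.

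Choose $\kappa$ so that the drift error is at most $\varepsilon/2$, and argue as in Section 4.4. For fixed $\sigma$ and $t$, the probability that $|\xi|$ reaches $\kappa$ before time $t\wedge\tau_\kappa$ tends to zero as $\eta\to0$. Since $\|\tilde u-u\|\asymp|\xi|$, the claim follows. ∎

## 5. An example

Let $2\le d\le5$, and let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^2$ in $H^1$. It is a strictly radially decreasing Schwartz function. The operator $L_Q=-\Delta+1-2Q$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_iQ$; see [CGNT]. Put
$$\mathcal R(u)=\Delta u-u+\Big(2-\frac{\int u^3}{\int Q^3}\Big)u^2.$$
We couple two copies of this equation:
$$\partial_tu_1=\mathcal R(u_1)+\mu\alpha_1u_2,\qquad\partial_tu_2=\mathcal R(u_2)+\mu\alpha_2u_1^2. \tag{5.1}$$
Assumption 1 holds with $A=\Delta$. The traveling spot will be a bound pair in which one peak chases the other.

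**Proposition 5.1.** *The profile $Q$ satisfies Assumption 2′ for $\partial_tu=\mathcal R(u)$. There are $\alpha_1,\alpha_2$ such that (5.1) satisfies Assumption 2 for all small $\mu>0$. If $g(u)=u$ and $\hat q\ne0$ is any spectral density as in Assumption 3, then $D>0$ for small $\mu$.*

*Proof.* All pairings in this proof are in $L^2$.

*The spot at rest.* Let $M=\int Q^3$. Then $-\mathcal R'(Q)=L_Q+3M^{-1}\langle Q^2,\cdot\rangle Q^2$ and $L_QQ=-Q^2$. Write $v=\lambda Q+v'$ with $v'\perp Q^2$. We find
$$-\langle\mathcal R'(Q)v,v\rangle=2M\lambda^2+\langle L_Qv',v'\rangle.$$
The last term is nonnegative, because $L_Q$ has Morse index one and $v'$ is $L_Q$-orthogonal to the negative direction $Q$. If it vanishes, then $L_Qv'$ is a multiple of $Q^2$, and pairing with $Q$ shows that $L_Qv'=0$.

Thus $\mathcal R'(Q)\le0$, with kernel spanned by the $\partial_iQ$ and essential spectrum $(-\infty,-1]$. On $H^\ell$ it has the same spectrum and generates an analytic semigroup. This gives Assumption 2′.

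*Existence.* Let $Q_r=Q(\cdot-re_1)$ and $I_j(r)=\langle Q^j,Q_r\rangle$ for $j=1,2$. Radial monotonicity gives $I_j'(r)<0$ for $r>0$. The ratio $I_2'/I_1'$ is not constant. Otherwise $Q^2*Q$ would be a multiple of $Q*Q$, contradicting $\widehat{Q^2}=(1+|k|^2)\hat Q$. So we can choose $r_0>0$ and nonzero $\alpha_1,\alpha_2$ such that $J=\alpha_1I_1'+\alpha_2I_2'$ satisfies $J(r_0)=0$ and $J'(r_0)<0$.

We seek an axisymmetric wave $u^*=(Q,Q_r)+\mu w$ with speed $c=\mu\hat c$, where $w\in H^{\ell+2}$ is orthogonal to $(\partial_1Q,0)$ and $(0,\partial_1Q_r)$. After division by $\mu$, the traveling wave equation is smooth up to $\mu=0$. Lyapunov–Schmidt reduction leaves two scalar equations, which at $\mu=0$ read
$$\hat c\,\|\partial_1Q\|_{L^2}^2=-\alpha_1I_1'(r)=\alpha_2I_2'(r).$$
They have a nondegenerate solution with $r=r_0$ and $\hat c\ne0$. The implicit function theorem gives a smooth branch of traveling waves. After a reflection we may assume $c>0$. The comparison principle at infinity and elliptic regularity show that $u^*$ is a Schwartz function.

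*Stability.* The linearization $\mathcal L_\mu$ in the moving frame is a small, relatively bounded perturbation of $\mathcal L_0=\operatorname{diag}(\mathcal R'(Q),\mathcal R'(Q_{r_0}))$. So it has $2d$ eigenvalues near zero, counted with multiplicity, and the rest of its spectrum lies in $\operatorname{Re}\lambda\le-a$. By (2.1), the space $\mathcal X^c$ accounts for $2d-1$ zero eigenvalues.

To find the last one, restrict to axisymmetric functions. There the kernel of $\mathcal L_0$ has the basis $(\partial_1Q,0)$, $(0,\partial_1Q_{r_0})$. Consider the $2\times2$ matrix of $\partial_\mu\mathcal L_\mu|_{\mu=0}$ projected onto this kernel. It annihilates $(1,1)$, because $\mathcal L_\mu\partial_1u^*=0$. Its off-diagonal entries come only from the coupling terms, and equal $-\alpha_jI_j''(r_0)/\|\partial_1Q\|_{L^2}^2$ for $j=1,2$. Taking the trace shows that the last eigenvalue is
$$\mu J'(r_0)/\|\partial_1Q\|^2_{L^2}+o(\mu)<0.$$
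Since $\mathcal L_\mu$ generates an analytic semigroup, Assumption 2 follows.

*Nondegeneracy.* Each nonzero component of $\psi$ lies in the range of the adjoint of the $2d$-dimensional spectral projection. Normalize one of them. Along any sequence $\mu\to0$, a subsequence converges to a nonzero functional $(b\cdot\nabla Q,\ b'\cdot\nabla Q_{r_0})$ with $b,b'\in\mathbb R^d$. The corresponding component of $\Theta$ converges in $L^2(\hat q)$ to
$$-\tfrac i2\big(b\cdot k+e^{ik_1r_0}\,b'\cdot k\big)\int Q^2e^{ik\cdot x}\,dx.$$
This function is real analytic and not identically zero, so it is nonzero almost everywhere. Hence $D>0$ for small $\mu$. ∎

Theorems 1–3 therefore hold unconditionally for (5.1) with small $\mu$ and noise $\sigma u\,dW$. With the same noise, Theorem 4 gives a negative exponent for the single spot $Q$ in dimensions two and three, and a positive one in dimension five.

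## 6. Outlook

### 6.1. Infinite time

We expect a Lyapunov exponent conditioned on survival of the spot to exist and to equal $(\Lambda+o(1))\sigma^{2/3}$. Our proof does not give this, since it provides no lower bound on a tangent vector after it leaves the cone.

### 6.2. Anisotropic noise

Without isotropy, the constant in Theorem 1 should depend on the direction of travel. On time scales longer than $\sigma^{-2}$, we expect the exponent to be its average over the stationary law of the direction.

### 6.3. Rotating waves

A planar rotating wave has no Jordan block, so its exponent should be of order $\sigma^2$. Determining the sign requires averaging over the rotation, and we leave this open.
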